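# Stability of Dark-Antidark and Dark-Gray Matter-Waves in Two-Component Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary dark-antidark and dark-gray solitons of two coupled Gross-Pitaevskii equations on the line. In every miscible mixture there is exactly one such soliton, and the sign of one integral of its density profiles decides between nonlinear stability and nonlinear instability. For equal self-interactions, the dark-antidark soliton is stable at all densities and up to the miscibility threshold. For unequal ones it can be unstable. In the symmetric mixture, the dark-gray soliton is stable for $-5/6\le a_{12}<0$ and unstable for $-1<a_{12}\le-0.99$.

---

Mixtures of Bose-Einstein condensates (BECs) support matter-wave solitons that have no scalar counterpart. When the two species are miscible, a dark soliton in one of them can bind a hump (an antidark soliton) or a dip (a gray soliton) in the other. Kevrekidis, Nistazakis, Frantzeskakis, Malomed and Carretero-González [1] found these states numerically, and reported linear stability for $0<a_{12}\le0.7$ and $-0.83\le a_{12}<0$, respectively. Close to the miscibility threshold, the dark-antidark state is described approximately by the magnetic soliton of Ref. [2]. It has since been observed and continued numerically in traps [3,4], where a weak oscillatory instability was found for $0.71<a_{12}<0.87$ [3].

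Rigorous results concern other states. For scalar dark solitons, stability is governed by the slope of the momentum as a function of velocity [5–7], and the cubic black soliton is nonlinearly stable [8,9]. For two components, domain walls are stable [10] and dark-bright solitons have been constructed variationally [11]. The scalar dark soliton is also stable against a small second component [12]. In each of these two-component problems, only one species is present at each end of the line. We know of no stability theorem for the solitons of Ref. [1], in which both backgrounds are nonzero.

In this work, we give a nonlinear stability criterion for these solitons and evaluate it analytically. The form of the criterion and the energy-momentum argument are adapted from Refs. [6–9,12]. The main new ingredient is a concavity property of the curve traced by the two densities, which lets us find the sign of the criterion without knowing the profiles.

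We take equal atomic masses, no external potential, and
$$a_{11}=1,\qquad a_{22}=a,\qquad a_{12}=g\ne0,\qquad g^2<a .$$
After scaling, the background densities are $n_1=n>0$ and $n_2=1$. With the chemical potentials removed, the equations are
$$i\partial_t\psi_j=-\psi_j''+\sum_{k=1}^2a_{jk}\,(|\psi_k|^2-n_k)\,\psi_j,\qquad j=1,2. \tag{1}$$
The branches of Ref. [1] have equal chemical potentials and correspond to $a=n=1$, which we call the symmetric mixture. The energy is
$$E=\int_{\mathbb R}|\psi'|^2+W(|\psi_1|^2-n_1,|\psi_2|^2-n_2),\qquad W(\xi)=\tfrac12\sum a_{jk}\xi_j\xi_k .$$

Finite-energy data give global solutions with $\psi(t)-\psi(0)\in C(\mathbb R;H^1)$ and constant $E$. The usual argument (see, e.g., Ref. [12]) applies. Since $W$ is positive definite, $E$ bounds $\|\psi\|_\infty$, and the Duhamel map is a contraction in $H^1$ for a time depending only on $E$.

A real stationary solution $\phi=(u,v)$ satisfies
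$$u''=q_1u,\qquad v''=q_2v,\qquad q_1=\eta-g\sigma,\qquad q_2=g\eta-a\sigma, \tag{2}$$
where $\eta=u^2-n$ and $\sigma=1-v^2$. Table 1 summarizes our results.

| Type of soliton | Mixture | Linearly stable in [1] (numerical) | Proved here (nonlinear) |
|---|---|---|---|
| Dark-antidark | $a=n=1$ | $0<g\le0.7$ | stable for all $0<g<1$ |
| Dark-antidark | any $n$ | – | stable if $g\le a$ and $2ag\le a+g^2$ |
| Dark-antidark | $a\gg1$, $an\ll1$ | – | unstable for fixed $g>1$ |
| Dark-gray | $a=n=1$ | $-0.83\le g<0$ | stable for $-5/6\le g<0$; unstable for $-1<g\le-0.99$ |

*Table 1: Stability of the solitons. Existence and uniqueness hold whenever $g^2<a$.*

We begin with the construction of the solutions.

**Theorem 1.** *Equations (2) have a solution with $u>0$ even, $v$ odd, and $v'>0$, $gu'<0$ for $x>0$. It tends exponentially to $(\sqrt n,1)$ as $x\to+\infty$. Up to translations and constant phases, it is the only finite-energy stationary solution of (1) whose first component has no zero and whose second has exactly one.*

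Thus $u$ is antidark for $g>0$ and gray for $g<0$. In the symmetric mixture, $(u\pm v)/2$ is a domain wall with coupling $(3-g)/(1+g)$, so this case of Theorem 1 is essentially contained in Refs. [10,13]. That correspondence fails for complex fields and does not transfer stability.

*Proof.* Minimize the energy on $(0,\infty)$ over real pairs with $v(0)=0$. A minimizing sequence can be taken nonnegative and is bounded in $H^1_{\rm loc}$, so Fatou's lemma gives a minimizer. It solves (2) with $u'(0)=0$. Each component is a nontrivial nonnegative solution of a linear equation. Hence $u>0$, $v>0$ for $x>0$, and $v'(0)>0$. We extend it by parity. Every real finite-energy solution tends to equilibria with $\eta=\sigma=0$. These are hyperbolic because $g^2<a$, so the convergence is exponential.

Put $Q(f)=\sum_j\int(|f_j'|^2+q_j|f_j|^2)$. As in Ref. [14], expanding the energy gives the exact identities
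$$E(\psi)-E(\phi)=Q(\psi-\phi)+\int W(\varepsilon),\qquad \varepsilon_j=|\psi_j|^2-\phi_j^2, \tag{3}$$
$$Q(f)=\sum_j\int\phi_j^2\,|(f_j/\phi_j)'|^2\ge0\qquad\text{if } f_2(0)=0. \tag{4}$$
So $\phi$ minimizes $E$ among fields with $\psi_2(0)=0$, and every other minimizer has the same densities.

The currents $\operatorname{Im}(\bar\psi_j\psi_j')$ of a finite-energy stationary solution are constant and square integrable, hence zero. Such a solution is therefore real up to constant phases. If it has the stated zeros, (3) and (4) apply to it too. It is then a minimizer, which proves uniqueness.

Set $h=|g|$, $p=-\operatorname{sgn}(g)u'$ and $s=v'$. Differentiating (2) gives
$$p''=(q_1+2u^2)p-2huvs,\qquad s''=(q_2+2av^2)s-2huvp .$$
Test these equations on $(0,\infty)$ with the negative parts $p_-,s_-$, which vanish at $0$. Extending them by zero, we obtain
$$Q(p_-,s_-)+2\int(u^2p_-^2-2huvp_-s_-+av^2s_-^2)\le0 .$$
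By (4) and $h^2<a$, both negative parts vanish. The strong maximum principle gives $p,s>0$ for $x>0$. ∎

Write $u_0=u(0)$ and $s_0=s(0)$. On $x>0$, either $\eta$ or $\sigma$ can serve as the independent variable. From (2),
$$p^2=\int_0^\eta q_1\,d\eta,\qquad s^2=-\int_0^\sigma q_2\,d\sigma,\qquad 2(p^2+s^2)=\eta q_1-\sigma q_2. \tag{5}$$

We now turn to stability. It is decided by the number
$$M=M_1+M_2,\qquad M_1=\int_0^\infty\frac{\eta^2}{u^2}\,dx,\qquad M_2=\lim_{x_0\downarrow0}\left[\int_{x_0}^\infty\frac{\sigma^2}{v^2}\,dx-\frac1{s_0^2x_0}\right]. \tag{6}$$
Formally, $M$ is the derivative of the momentum with respect to the velocity, i.e., the inertial mass. The proofs do not use this interpretation.

Let $\mathcal H$ be the Hilbert space with norm $\|f\|^2=\int|f'|^2+|f(0)|^2$. Set
$$D(\psi)^2=\|\psi-\phi\|^2+\|\varepsilon\|_{L^2}^2,$$
and let $d(\psi)$ be the infimum of $D$ over translations and the two phase rotations of $\psi$.

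**Theorem 2.**

*(a) If $M<0$, the soliton is orbitally stable: $\sup_t d(\psi(t))\le C\,d(\psi(0))$ whenever $d(\psi(0))$ is small enough.*

*(b) If $M>0$, the linearized equation has a real eigenvalue $\lambda>0$. Moreover, there are data arbitrarily close to $\phi$ in $H^1$ for which $d(\psi(t))$ reaches a fixed positive value.*

*Proof.* Write $\psi-\phi=f=\alpha+i\beta$. The linearized equation is
$$\alpha_t=L_-\beta,\qquad \beta_t=-L_+\alpha,$$
with $L_-=\operatorname{diag}(-\partial_x^2+q_j)$ and $L_+=L_-+2(a_{jk}\phi_j\phi_k)$. Brackets denote the $L^2$ pairing.

Since $|f(x)|\le(1+|x|^{1/2})\|f\|$, quadratic terms with exponentially decaying weights are compact on $\mathcal H$. Hence $Q$, with or without such added terms, is coercive on any closed subspace where it is positive. The kernel of $Q$ in $\mathcal H$ is spanned by $(u,0)$ and $(0,v)$.

Let $F$ be the odd function with $F'=\sigma/v^2$ and $F=-1/(s_0^2x)+O(x)$ at $0$. Define
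$$\omega=\Big(-u\int_0^x\frac{\eta}{u^2},\ vF\Big)\in\mathcal H .$$
This function is smooth, and direct differentiation gives $L_-\omega=2\phi'$. An integration by parts gives $\langle\phi',\omega\rangle=M$. For $M\ne0$, every real $\beta\in\mathcal H$ therefore splits as
$$\beta=\gamma\omega+\beta^\perp,\qquad\gamma=\frac{\langle\phi',\beta\rangle}{M},\qquad \langle\phi',\beta^\perp\rangle=0,\qquad Q(\beta)=2M\gamma^2+Q(\beta^\perp). \tag{7}$$

*(a)* By (4), $Q$ is nonnegative on a hyperplane, so it is not negative definite on any plane. As $Q(\omega)=2M<0$, this forces $Q(\beta^\perp)\ge0$, with equality only on the kernel. Therefore
$$Q(\beta)+\frac{4}{|M|}\langle\phi',\beta\rangle^2=2|M|\gamma^2+Q(\beta^\perp)\ge c\|\beta\|^2\quad\text{if }\beta_1(0)=\beta_2(1)=0. \tag{8}$$
By (4) again,
$$Q(\alpha)+\int_{-1}^1\sum_j\phi_j^2\alpha_j^2\ge c\|\alpha\|^2\quad\text{if }\alpha_2(0)=0. \tag{9}$$

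When $D$ is small, the symmetries let us impose these three conditions. For small $z$, let $\theta_1=\arg\psi_1(z)$ and $\theta_2=\arg\psi_2(z+1)$, which are both $O(D)$. The continuous function $\operatorname{Re}(e^{-i\theta_2}\psi_2(z))=v(z)+O(D)$ has a zero $z=O(D)$. Replacing $\psi_j$ by $e^{-i\theta_j}\psi_j(\cdot+z)$ then gives the conditions, and increases $D$ by at most a constant factor.

The momenta
$$P_j=\lim_{R\to\infty}\Big(\int_{-R}^R\operatorname{Im}(\bar\psi_j\psi_j')-n_j[\arg\psi_j]_{-R}^R\Big)\pmod{2\pi n_j}$$
are invariant under the symmetries. For small $D$, $\|\varepsilon\|_\infty$ is small by interpolation, so $|\psi_j|$ is bounded below on $|x|\ge1$. Then $P_j(\psi)-P_j(\phi)$ has the real representative
$$\hat P_j=\int_{|x|<1}\operatorname{Im}(\bar\psi_j\psi_j')+\int_{|x|>1}\Big(1-\frac{n_j}{|\psi_j|^2}\Big)\operatorname{Im}(\bar\psi_j\psi_j')-n_j\Big[\operatorname{Arg}\frac{\psi_j}{\phi_j}\Big]_{-1}^1 .$$
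The current equals $\phi_j\beta_j'-\phi_j'\beta_j+\operatorname{Im}(\bar f_jf_j')$, and its $L^2$ norm is $O(D)$. The weight in the second integral differs from the exponentially decaying $1-n_j/\phi_j^2$ by $O(|\varepsilon_j|)$. Integrating the linear terms by parts, we find
$$\hat P_j=-2\int\phi_j'\beta_j+O(D^2). \tag{10}$$

Next, $\hat P=\hat P_1+\hat P_2$ is conserved while $d$ stays small. Indeed, with $w=\psi(t)-\psi(0)$, the change of $P_j$ equals, modulo $2\pi n_j$, the continuous function
$$\Pi_j(t)=\int\operatorname{Im}\big(2\bar w_j\psi_j'(0)+\bar w_jw_j'\big),$$
where $\psi_j'(0)$ is the derivative of the initial datum. As $\hat P_j$ stays small, $\hat P_j(t)-\hat P_j(0)=\Pi_j(t)$. For smooth solutions,
$$\frac{d}{dt}(\Pi_1+\Pi_2)=2\sum_j\int\operatorname{Im}(\partial_t\bar\psi_j\,\psi_j')=\int(W-|\psi'|^2)'=0 .$$
The general case follows by approximation.

Finally, $W(\varepsilon)\ge c|\varepsilon|^2$ and $\varepsilon_j^2\ge2\phi_j^2\alpha_j^2-|f_j|^4$. Combining (3) and (8)–(10), and absorbing the terms of order $D^3$, gives
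$$cD^2\le E(\psi)-E(\phi)+\hat P^2/|M|\le CD^2$$
for small $D$. The middle expression is conserved and $d(\psi(t))$ is continuous, which proves (a).

*(b)* We have $L_+\phi'=0$. Any $\alpha$ is a multiple of $\phi'$ plus a function with $\alpha_2(0)=0$, and $L_+$ is positive on the latter by (4). So $L_+\ge0$, with kernel spanned by $\phi'$. Its essential spectrum is bounded away from zero.

For $\beta\perp\phi'$ in $H^1$, put $I(\beta)=\langle L_+^{-1}\beta,\beta\rangle$. The inequality $\|\beta\|_{L^2}^4\le\langle L_+\beta,\beta\rangle I(\beta)$ implies
$$\|\beta\|_{H^1}^2\le2Q(\beta)+CI(\beta). \tag{11}$$

The form $Q$ vanishes at $(0,|v|)$, which is not in its kernel, so $Q$ takes negative values. By (7) and $M>0$, it does so on $\{\phi'\}^\perp$. Compactly supported functions are dense in $\mathcal H$, so
$$-\lambda^2:=\inf\{Q(\beta):\ \beta\in H^1,\ \beta\perp\phi',\ I(\beta)=1\}<0 .$$
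By (11), the infimum is finite and minimizing sequences are bounded. A weak limit has $Q\le-\lambda^2$ and $I\le1$, so it is a minimizer. It satisfies $L_-\beta=-\lambda^2L_+^{-1}\beta+\nu\phi'$ for some real $\nu$. With $\alpha=-\lambda L_+^{-1}\beta+(\nu/\lambda)\phi'$, we get an eigenfunction $f_\lambda=\alpha+i\beta$ with eigenvalue $\lambda$.

The linear flow grows no faster than $Ce^{\lambda t}$ in $H^1$. To see this, note that it conserves $\langle\beta,\phi'\rangle$ and $\mathcal E=\langle L_+\alpha,\alpha\rangle+Q(\beta)$. If $\beta\perp\phi'$, then
$$\langle L_+\alpha,\alpha\rangle\le\mathcal E+\lambda^2I,\qquad \frac{d}{dt}\sqrt I\le\langle L_+\alpha,\alpha\rangle^{1/2}\le\lambda\sqrt I+\sqrt{|\mathcal E|} .$$
The bound follows from these inequalities, from (11), and from $\langle\alpha,\phi'\rangle_t=\langle\beta,L_-\phi'\rangle$. A component of $\beta$ along $\phi'$ acts as a constant source and is handled by Duhamel's formula.

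We conclude by the standard bootstrap argument [15]. The nonlinear remainder is quadratic in $H^1$. The solution with $f(0)=\epsilon f_\lambda$ therefore satisfies
$$f(t)=\vartheta f_\lambda+O(\vartheta^2),\qquad\vartheta=\epsilon e^{\lambda t},$$
until $\vartheta$ reaches a small constant independent of $\epsilon$.

Suppose that a translation $z$ and phases $\theta_j$ bring $D$ below $\vartheta$ at that time. Evaluating at $x=0$ and $x=1$ shows that $z,\theta_j=O(\vartheta)$. The transformed perturbation is then $\vartheta f_\lambda+z\phi'-i(\theta_1u,\theta_2v)+O(\vartheta^2)$ in $\mathcal H$. The three symmetry modes are stationary, so $f_\lambda$ is not in their span. Hence $d\ge c\vartheta$. ∎

To determine the sign of $M$, we need to control the shape of the soliton. For $x>0$ put
$$X=2up,\qquad Y=2vs,\qquad m=\frac XY=\Big|\frac{d\eta}{d\sigma}\Big|,\qquad\Omega=Y^2m'=X'Y-XY' .$$
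Note that $\Omega$ vanishes at $0$ and at $\infty$. The densities $\rho_j=\phi_j^2$ obey $\rho_j'''=4q_j\rho_j'+2q_j'\rho_j$, that is,
$$X''=4q_1X+2u^2(X-hY),\qquad Y''=4q_2Y+2v^2(aY-hX).$$
It follows that
$$\Omega'=2XY\,T,\qquad T=2(q_1-q_2)+u^2\Big(1-\frac hm\Big)+v^2(hm-a). \tag{12}$$
Since $q_1'=\operatorname{sgn}(g)(hY-X)$ and $q_2'=aY-hX$, we also have
$$T'=3(q_1-q_2)'+h\Big(\frac{u^2}{m^2}+v^2\Big)m'. \tag{13}$$

**Lemma.** *If $q_1-q_2$ is nonincreasing for $x>0$, then $m'\ge0$. In other words, $|\eta|$ is a concave function of $\sigma$.*

*Proof.* Suppose that $\Omega<0$ on a maximal interval, so that $\Omega$ vanishes at both of its ends. By (13), $T$ decreases on this interval. By (12), $\Omega'$ can then change sign only from positive to negative. Hence $\Omega\ge0$ on the interval, a contradiction. ∎

We now examine the families in Table 1, starting with repulsion between the species.

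**Theorem 3 (dark-antidark solitons).**

*(a) If $0<g\le a$ and $2ag\le a+g^2$, then $M<0$ for every $n>0$. For $a=1$, this covers all $0<g<1$.*

*(b) For each fixed $g>1$, we have $M>0$ when $a$ is large enough and $an$ is small enough.*

*Proof.* Put $k=g^2/a<1$, so that $q_1=(1-k)\eta+(g/a)q_2$. At a nonnegative maximum of $q_2$ we would have $q_1>0$, and hence
$$q_2''=2g(p^2+u^2q_1)+2a(s^2+v^2q_2)>0,$$
which is impossible. Thus $q_2<0$, and (5) gives
$$p^2\le\tfrac12(1-k)\eta^2,\qquad s\le s_0,\qquad s^2\le\tfrac12a\sigma^2. \tag{14}$$

*(a)* All integrals here are over $(0,\infty)$. Integrating $u''/u=q_1$ gives
$$\int\eta-g\int\sigma=\int\frac{p^2}{u^2}\le\frac{1-k}2M_1 .$$
Since $M_1\le\int\eta$, and $2g\le1+k$ by hypothesis,
$$M_1\le\frac{2g}{1+k}\int\sigma\le\int\sigma. \tag{15}$$

The hypotheses also give $g<1$ and $g\le a$, so $q_1-q_2=(1-g)\eta+(a-g)\sigma$ decreases. By the Lemma, $\sigma$ is a convex function of $\eta$, and it vanishes at $\eta=0$.

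Let $K=us+vp$, so that $K'=uv(q_2-q_1)$. Eliminating $s^2$ with the last identity in (5), we find
$$\Big(\frac K\sigma\Big)'=\frac{uv}{\sigma^2}\,\Gamma,\qquad\Gamma=q_1(\eta-\sigma)+2p^2(\sigma_\eta-1),$$
where $\sigma_\eta=d\sigma/d\eta=1/m$. Using $d(p^2)/d\eta=q_1$, we obtain
$$\frac{d\Gamma}{d\eta}=(1-g)(\eta\sigma_\eta-\sigma)+2p^2\sigma_{\eta\eta}\ge0 .$$
Also $\Gamma\to0$ as $\eta\to0$, because $\sigma_\eta$ stays bounded. Hence $\Gamma\ge0$, and so $K\ge u_0s_0\,\sigma$. This means that
$$\frac{\sigma}{v^2}\le-\frac1{u_0s_0}\Big(\frac uv\Big)' .$$
We integrate from $x_0$ to $\infty$ and use $\sigma^2/v^2=\sigma/v^2-\sigma$. The singular terms cancel in (6), leaving
$$M_2\le-\int\sigma-\frac{\sqrt n}{u_0s_0}.$$
Together with (15), this gives $M\le-\sqrt n/(u_0s_0)<0$.

*(b)* Let $a\to\infty$ and $an\to0$, and put $\kappa=\sqrt{a/2}$. By (5) and (14), $a-g^2\le2s_0^2\le a$, so $s_0/\kappa\to1$.

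Write $M_2$ as the finite part of $\int_0^1\sigma^2/(v^2s)\,dv$, and fix $\epsilon\in(0,1)$. Using $s\le s_0$ for $v<\epsilon$ and $s\le\kappa\sigma$ for $v>\epsilon$, we get
$$M_2\ge-\frac{\epsilon^{-1}+2\epsilon}{s_0}+\frac{\epsilon^{-1}-2+\epsilon}{\kappa}.$$
As $\epsilon$ is arbitrary, $\liminf\kappa M_2\ge-2$.

By (14), $p\le\eta/\sqrt2$, so
$$M_1\ge\sqrt2\int_{\sqrt n}^{u_0}\frac{\eta}{u^2}\,du\ge\sqrt2\,(u_0-2\sqrt n).$$
The function $\zeta=p/u$ satisfies $\zeta(0)=0$, $\zeta\le u_0/\sqrt2$ and $\zeta'=\zeta^2-q_1\ge g\sigma-u_0^2$. Consequently,
$$\kappa\Big(\frac{u_0}{\sqrt2}+u_0^2\Big)\ge g\kappa\int_0^1\sigma\,dx\ge g\max\{\kappa\sigma(1),\,v(1)\}\ge g-o(1).$$
Thus $\liminf\kappa u_0\ge\sqrt2\,g$, and $\liminf\kappa M\ge2g-2>0$. ∎

Part (a) shows that the oscillatory instability of Ref. [3] does not occur on the untrapped line. It also covers, at every density ratio, the $^{87}$Rb scattering lengths of the experiment in that work, for which $g=a<1$.

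If the species attract each other, both densities have dips and the sign of $M$ depends on the coupling.

**Theorem 4 (dark-gray solitons).** *Let $a=n=1$. Then $M<0$ for $-5/6\le g<0$, and $M>0$ for $-1<g\le-0.99$.*

*Proof.* Set
$$\delta=1-h,\qquad\tau=1-u^2,\qquad y=v^2,\qquad\Delta=u^2-v^2=\sigma-\tau,\qquad r=u_0^2 .$$
Then $q_1=h\sigma-\tau$, $-q_2=\delta\sigma+h\Delta$ and $q_1-q_2=(1+h)\Delta$.

*Concavity.* Suppose that $u=v$ at some $x_1>0$. Exchanging $u$ and $v$ beyond $x_1$ preserves the energy, so (3) and (4) force $u=v$ there. Uniqueness for (2) then gives $u\equiv v$, which is false. Hence $\Delta>0$.

Wherever $m>1$, Eq. (12) gives $T\ge(3+h)\Delta>0$, so $\Omega$ increases. Consider a component of $\{m>1\}$. If $\Omega\ge0$ at one of its points, then $m$ and $\Omega$ keep increasing up to $x=\infty$, contradicting $\Omega(\infty)=0$. Otherwise $m$ decreases on it. The component then starts at $x=0$, and $\Omega(0)=0$ gives $\Omega>0$, again a contradiction.

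So $m\le1$ and $\Delta'=-(1-m)Y\le0$. By the Lemma, $\tau$ is concave in $\sigma$, and therefore $\Delta$ is convex in $y$.

*Values at the center.* From (2) and (5),
$$S:=2s_0^2=r^2+2\delta(1-r),\qquad m_0:=m(0+)=\frac{2r(r-\delta)}S .$$
Since $\Omega\ge0$ and $\Omega(0)=0$, $T$ cannot be negative throughout a neighborhood of $0$. By (12), this gives
$$m_0\ge\frac h{3+2h}. \tag{16}$$
In particular, $r>\delta$.

Convexity gives $\Delta\ge r-(1-m_0)y$, and $\Delta=0$ at $y=1$ gives $1-m_0\ge r$. By (5),
$$S-\delta=2h\int_0^1\Delta\,dy\ge\frac{hr^2}{1-m_0}=\frac{hr^2S}{2\delta-r^2}.$$
If $r^2\ge\delta$, this yields $S-\delta\ge hS$, i.e., $S\ge1$. But $S=1-(1-r)(2h-1+r)<1$, because $1-r<h$. Hence
$$r^2<\delta<r. \tag{17}$$

*Bounds on $s$.* Regard $B=s^2$ as a function of $\sigma$. Its derivative $B_\sigma=\sigma-h\tau$ is convex. So $2BB_{\sigma\sigma}-B_\sigma^2$, which vanishes at $\sigma=0$ and has derivative $2BB_{\sigma\sigma\sigma}$, is nonnegative. Thus $s$ is convex in $\sigma$. Its chord, its tangent at $\sigma=1$, and the inequality $B_\sigma\ge\delta\sigma$ give
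$$s\le s_0\sigma,\qquad s\ge s_0(1-\ell y),\qquad s\ge\frac{s_0\sigma}b, \tag{18}$$
where
$$\ell=\frac{r+\delta(1-r)}{r^2+2\delta(1-r)},\qquad b^2=\frac{r^2}\delta+2(1-r).$$

*Instability.* By (18), $M_2\ge-2/s_0$. Moreover, $S=\delta(1+h)+(r-\delta)^2\ge\delta(1+h)$. Since $\tau\le\sigma$, Eq. (5) gives $p^2\le\delta\tau^2/2$. Computing $M_1$ in the variable $u$, we obtain
$$M\ge\sqrt{\frac2\delta}\left[\frac{(1-u_0)^2}{u_0}-\frac2{\sqrt{1+h}}\right].$$
For $\delta\le0.01$, Eq. (17) gives $u_0<0.32$. The bracket then exceeds $1.44-1.42>0$.

*Stability.* Let $\delta\ge1/6$. Inequality (16) reads
$$2r(r-\delta)\Big(2+\frac3{1-\delta}\Big)\ge r^2+2\delta(1-r).$$
At fixed $r$, the left side decreases with $\delta$ and the right side increases. The inequality therefore holds with $\delta=1/6$, where it becomes $153r^2-23r-5\ge0$. Hence $r>0.27$.

With $\Phi(\tau)=\tau^2/(1-\tau)$, the quantity $s_0M$ is the finite part of
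$$\int_0^1\Big(\frac{\sigma^2}y+\Phi(\tau)\Big)\frac{s_0}s\,dv .$$
On $v\ge3/5$ we use $\Phi(\tau)\le\sigma^2/y$ and the last bound in (18). This part is at most $8b/15$.

On $v\le3/5$, i.e., $y\le0.36$, we use the middle bound in (18), with any $\bar\ell\in[\ell,2]$ in place of $\ell$. This part is at most
$$-\frac53+\int_0^{3/5}\frac{\bar\ell-2+y+\Phi(\tau)}{1-\bar\ell y}\,dv .$$
Concavity gives $\tau\le1-r-m_0y$, and $\Phi$ is increasing and convex. We may thus replace $\Phi(\tau)$ by the linear function of $y$ that takes any values
$$\Phi_0\ge\Phi(1-r),\qquad\Phi_1\ge\Phi(1-r-0.36m_0)$$
at $y=0$ and $y=0.36$. The integrand becomes a ratio of linear functions of $y$, with end values
$$G_0=\bar\ell-2+\Phi_0,\qquad G_1=\frac{\bar\ell-1.64+\Phi_1}{1-0.36\,\bar\ell}.$$
If $G_1\ge G_0$, this ratio is convex in $y$ and lies below its chord. Integrating the chord in $v$ gives
$$s_0M\le-\frac53+\frac{2G_0+G_1}5+\frac{8b}{15}. \tag{19}$$

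It remains to bound the constants. Both $\ell$ and $b$ decrease with $\delta$ at fixed $r$. For $0.27\le r\le3/7$, taking $\delta=1/6$ gives
$$\ell\le\frac{1+5r}{6r^2-2r+2},\qquad b^2\le6r^2-2r+2 .$$
Both bounds increase with $r$ on this interval, ending at $7/5$ and $110/49$. For $r\ge3/7$, taking $\delta=r^2$, as (17) allows, gives
$$\ell\le\frac{1+r-r^2}{r(3-2r)}\le\frac75,\qquad b^2\le3-2r\le\frac{15}7 .$$
Finally, if $r\le1/3$, then $h>2/3$ by (17), and $m_0>0.15$ by (16). These bounds give the entries of Table 2. In each row $G_1\ge G_0$, and the right side of (19) is negative. ∎

| Range of $r$ | $\bar\ell$ | $b\le$ | $\Phi_0$ | $\Phi_1$ | $G_0$ | $G_1\le$ | $s_0M<$ |
|---|---|---|---|---|---|---|---|
| $[0.27,\,0.29]$ | 1.28 | 1.39 | 1.98 | 1.42 | 1.26 | 1.97 | $-0.02$ |
| $[0.29,\,1/3]$ | 1.34 | 1.42 | 1.74 | 1.26 | 1.08 | 1.86 | $-0.10$ |
| $[1/3,\,1)$ | 1.40 | 1.50 | 1.34 | 1.34 | 0.74 | 2.22 | $-0.12$ |

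*Table 2: Constants in the estimate (19).*

In conclusion, every miscible binary condensate on the line has a unique stationary dark-antidark or dark-gray soliton. Whenever the integral (6) is nonzero, its sign decides nonlinear stability. For these two families, the numerical stability windows of Ref. [1] are now proved at the nonlinear level. The dark-antidark window extends to the whole miscible range and to arbitrary densities, and unequal self-interactions can make that soliton unstable.

Several questions remain open. We have not located the change of stability of the dark-gray soliton within $-0.99<g<-5/6$, nor treated the borderline case $M=0$. We also do not know whether $0<a_{12}\le a_{11}$ alone guarantees stability; Theorem 3(b) shows that no larger multiple of $a_{11}$ does. The families with a bright component, and the effect of external potentials, are not covered here.
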